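\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{cov}{Convention}
\newtheorem*{defn}{Definition}

\begin{document}
\title[Topological finiteness without flips]{Topological finiteness in the minimal model program without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $M$ be a closed manifold of real dimension $2n\geq6$ such that $x^{n-1}\neq0$ for every non-zero $x\in H^2(M,\R)$. We prove that the exceptional divisors of all sequences of divisorial contractions, of all smooth projective varieties homeomorphic to $M$, lie in finitely many cohomology classes. The varieties which contract in this way to a Fano variety, or to a minimal model of general type of bounded volume, have finitely many deformation types.
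\end{abstract}
\maketitle

\section{Introduction}

How many algebraic varieties can have the same underlying manifold? Koll\'ar \cite[Theorem 4.2.3]{Ko1} showed that a smooth manifold with $b_2=1$ carries only finitely many deformation types of projective structures. For larger $b_2$ this is false. Kotschick \cite{Kot} asked whether at least the Chern numbers are bounded, and Schreieder and Tasin \cite{ST1} showed that even this fails in dimension at least four.

The minimal model program suggests where to look for positive results. One tries to show that the topology of $X$ controls each step of the program, and then to recover $X$ from the end product. For threefolds, Cascini and Zhang \cite{CZ} bounded the singularities which occur, H.-K.~Chen \cite{Ch} bounded the Betti numbers, and Cascini and Chen \cite{CC} bounded the change of $K^3$ under flips. Betti numbers cannot control the contraction of a divisor to a curve, and for this step Cascini and Tasin brought in the cup product. Their work and its sequel give the following.

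\begin{thm}[\cite{CT}, \cite{ST3}]\label{known}
Let $X$ be a smooth projective threefold whose cubic form has non-zero discriminant. Assume that $X$ maps to a minimal model or a Mori fibre space by a sequence of divisorial contractions to points and blow-downs to smooth curves in the smooth locus. Then $K_X^3$ is bounded in terms of the manifold underlying $X$.
\end{thm}

Bisi, Cascini and Tasin \cite{BCT} began the study of higher dimensions. They proved a finiteness theorem for the classes of divisors on $X$ which are contracted to a point.

In this paper we treat arbitrary sequences of divisorial contractions in every dimension. We weaken the hypothesis on the cup product, and we bound the varieties themselves rather than one Chern number.

We work over the complex numbers. We call a closed orientable topological manifold $M$ of dimension $2n$ \emph{nonsingular} if
\[x^{n-1}\neq0\quad\mbox{for all }0\neq x\in H^2(M,\R).\]
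By Poincar\'e duality this says that the hypersurface $\{x^n=0\}$ in $\Pp(H^2(M,\R))$ has no real singular point. It holds whenever the form $x^n$ has non-zero discriminant. A \emph{contraction sequence on $M$} is a smooth projective variety $X$ with a homeomorphism to $M$, together with a sequence
\[X=X_0\xrightarrow{f_0}X_1\xrightarrow{f_1}\cdots\xrightarrow{f_{k-1}}X_k=W,\qquad k\geq0,\]
of divisorial contractions of $K$-negative extremal rays. Let $E_i$ be the exceptional divisor of $f_i$. The \emph{class} of a divisor on $X_i$ means the class of its pull-back in $H^2(M,\Q)$.

\begin{thm}\label{mthm}
Let $M$ be a nonsingular manifold of dimension $2n\geq6$. Consider all contraction sequences on $M$.
\begin{enumerate}[(i)]
\item The classes of the divisors $E_i$, and the difference of the classes of $K_X$ and $K_W$, lie in a finite set.
\item Among the sequences for which $W$ is a Mori fibre space or $K_W\equiv0$, the class $c_1(X)$ takes finitely many values. In particular $c_1^n(X)$ is bounded.
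\item Fix $d$. Among the sequences for which $W$ has a very ample divisor of degree at most $d$, the varieties $X$ form a bounded family. In particular they have finitely many deformation types, and all their Chern numbers are bounded.
\end{enumerate}
\end{thm}

Terminal Fano $n$-folds are bounded by \cite{Bi}, and minimal $n$-folds of general type of volume at most $v$ are bounded by \cite{MST}. So (iii) applies to both classes of end products. It also shows that, for any fixed smooth $W$ such as $\Pp^n$, the iterated blow-ups of $W$ along smooth centres give only finitely many deformation types on each nonsingular manifold.

The proof runs through the program twice. On the way down we use only cohomology. Let $F$ be the intersection form of $X_i$. The derivative of $F$ in the direction of $E_i$ vanishes on the hyperplane of classes coming from $X_{i+1}$, so it has a linear factor. The following arithmetic statement shows that this can happen in only finitely many ways.

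\begin{thm}\label{thm}
Let $F\in\Z[x_1,\dots,x_b]$ be a form of degree $n\geq3$ whose differential does not vanish on $\R^b\setminus\{0\}$. For every $N$ there are only finitely many pairs $(v,e)$, where $v\in\Z^b$ and $e$ is an integral linear form, such that
\[e\mbox{ divides }\partial_vF\qquad\mbox{and}\qquad0<|e(v)|\leq N.\]
\end{thm}

The idea of applying Diophantine geometry here is due to Cascini and Tasin, who treated cubics with non-zero discriminant by means of the theorems of Siegel and Faltings. We show instead that infinitely many pairs would approximate an algebraic point too well, and use Roth's theorem. On the way back up, Riemann--Roch converts the cohomological information into the Hilbert polynomial of an ideal defining $f_i$, and this bounds $X_i$ in terms of $X_{i+1}$.

As an application we extend Koll\'ar's theorem from varieties with $b_2=1$ to varieties which contract to one. For spin manifolds, that is when $w_2(M)=0$, no condition on the cup product is needed. In dimension three the Chern numbers of spin manifolds were bounded in \cite{ST2}.

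\begin{thm}\label{app}
Let $M$ be a closed manifold of dimension $2n\geq6$.
\begin{enumerate}[(i)]
\item If $M$ is spin, then the conclusion of Theorem \ref{mthm}(i) holds.
\item If $M$ is spin or nonsingular, then the varieties $X$ in contraction sequences on $M$ with $b_2(W)=1$ form a bounded family.
\item If $M$ is nonsingular and $n=4$, then the varieties $X$ in contraction sequences on $M$ with $W$ smooth, minimal and of general type form a bounded family.
\end{enumerate}
\end{thm}

Two questions are not settled here. The first is how to allow flips. A flip changes the intersection form by a term depending on the class of the flipping curve, and our method does not bound this class. The second is whether a nonsingular manifold bounds the class of $K_W$ when $K_W$ is nef. If the numerical dimension is at most $n-2$, then nonsingularity forces $K_W\equiv0$. For numerical dimension $n-1$ and $n$ we have no general answer.

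Section \ref{spre} collects what we need about divisorial contractions. Theorem \ref{thm} is proved in Section \ref{sform} and Theorem \ref{mthm} in Section \ref{sbd}. Section \ref{sapp} gives examples which show the limits of the statements, followed by the proof of Theorem \ref{app}.

\section{Preliminaries}\label{spre}

Fix a contraction sequence on $M$. Each $X_i$ is projective, $\Q$-factorial and terminal. In particular it has rational singularities and is smooth in codimension two. We refer to \cite{KM2} for these facts and for the cone, contraction and vanishing theorems.

\subsection{Geometry of divisorial contractions}

\begin{lem}\label{curve}
Through a general point of $E_i$ there is a curve $C_i$, contracted by $f_i$, such that
\[0<-K_{X_i}\cdot C_i\leq2n\qquad\mbox{and}\qquad0<-E_i\cdot C_i\leq2n.\]
\end{lem}
\begin{proof}
Both $-K_{X_i}$ and $-E_i$ are $f_i$-ample. On the normalization $E'$ of $E_i$ we have $(K_{X_i}+E_i)|_{E'}=K_{E'}+\Delta$, where the conductor $\Delta$ is effective. Let $T$ be a general fibre of the Stein factorization of $E'\to f_i(E_i)$. It is normal of positive dimension, the divisor $\Theta=-(K_{X_i}+E_i)|_T$ is ample, and $-K_T=\Theta+\Delta|_T$.

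A general complete intersection curve $\Gamma\subset T$ lies in the smooth locus of $T$ and satisfies $-K_T\cdot\Gamma\geq\Theta\cdot\Gamma>0$. By the theorem of Miyaoka and Mori \cite[Theorem II.5.8]{Ko3}, through each point of $\Gamma$ there is a rational curve $C\subset T$ with
\[\Theta\cdot C\leq2\dim T\cdot\frac{\Theta\cdot\Gamma}{-K_T\cdot\Gamma}\leq2n.\]
Take the point to be general, and let $C_i$ be the image of $C$.
\end{proof}

\begin{lem}\label{index}
Define $r_0=1$ and $r_{i+1}=r_i\cdot(2nr_i)!$. Then $r_iD$ is Cartier for every Weil divisor $D$ on $X_i$.
\end{lem}
\begin{proof}
We use induction on $i$. Let $D'$ be a Weil divisor on $X_{i+1}$ and $D$ its proper transform on $X_i$. Put $p=r_iD\cdot C_i$ and $q=-r_iE_i\cdot C_i$. These are integers, and $1\leq q\leq2nr_i$. The Cartier divisor $qr_iD+pr_iE_i$ has degree zero on $C_i$. By the contraction theorem it is linearly equivalent to the pull-back of a Cartier divisor. Pushing forward, we see that $qr_iD'$ is Cartier.
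\end{proof}

Since $k<b_2(M)$, the integer $r=r_{b_2(M)}$ serves for all the $X_i$ at once.

\subsection{Topology of divisorial contractions}

The manifold $M$ has only two orientations, so for all finiteness statements we may fix one and assume that it is the complex orientation of $X$. Write $F(x)=\int_Mx^n$, and let $\Lambda$ be the image of $H^2(M,\Z)$ in $H^2(M,\Q)$. We use the same letter for a divisor and its class.

\begin{cov}
An object attached to a contraction sequence is \emph{controlled} if it lies in a finite set which depends only on $M$, and on the integer $d$ when one is given.
\end{cov}

Write $K_{X_i}=f_i^*K_{X_{i+1}}+a_iE_i$. Then $a_i=(K_{X_i}\cdot C_i)/(E_i\cdot C_i)$ is controlled, by Lemma \ref{curve} and Lemma \ref{index}. In $H^2(M,\Q)$ we have
\begin{equation}\label{R}
K_X=K_W+R,\qquad R=\sum_{i<k}a_iE_i.
\end{equation}

The next statement is the special case of \cite[Theorem 12.1.3]{KM1} that we need.

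\begin{pro}\label{H2}
Let $f:Y\to Z$ be the contraction of a $K$-negative extremal ray of a projective terminal variety, either divisorial or of fibre type. Then $f^*:H^2(Z,\Q)\to H^2(Y,\Q)$ is injective, and its image consists of the classes which vanish on the ray.
\end{pro}

We may therefore identify $H^2(X_i,\Q)$ with a subspace $U_i\subset H^2(M,\Q)$. Put $\Lambda_i=\Lambda\cap U_i$, and let $e_i$ be the linear form $x\mapsto x\cdot C_i$ on $U_i$.

\begin{lem}\label{step}
\begin{enumerate}[(i)]
\item $U_{i+1}=\ker e_i$ and $U_i=U_{i+1}\oplus\Q E_i$.
\item The form $e_i$ is integral on $\Lambda_i$. Moreover $rE_i\in\Lambda_i$ and $0<|e_i(rE_i)|\leq2nr$.
\item $E_i\cdot x^{n-1}=0$ for all $x\in U_{i+1}\otimes\R$.
\item If $M$ is nonsingular, then the differential of $F|_{U_i\otimes\R}$ vanishes only at the origin.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is Proposition \ref{H2}. The morphism $X\to X_i$ is an isomorphism over a general point of $E_i$. So $C_i$ has a proper transform on $X$, and $e_i$ is intersection with this curve. Together with Lemma \ref{curve} and Lemma \ref{index} this gives (ii). Part (iii) holds because $\dim f_i(E_i)\leq n-2$.

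For (iv), suppose that $x\in U_i\otimes\R$ and $x^{n-1}\cdot U_i=0$. By (iii) we also have $x^{n-1}\cdot E_j=0$ for all $j<i$. By (i) and Poincar\'e duality $x^{n-1}=0$, hence $x=0$.
\end{proof}

The rational Pontryagin classes are invariant under homeomorphisms \cite{No}, so the total $\hat A$-class of $X$ is a fixed class $\hat A\in H^{4*}(M,\Q)$. For a Cartier divisor $D$ on $X_i$, rationality of the singularities and Riemann--Roch on $X$ give
\begin{equation}\label{RR}
\chi(X_i,\Oo(D))=\int_M\exp(D-K_X/2)\,\hat A.
\end{equation}
By the Hodge decomposition, $|\chi(\Oo_X)|$ is at most the sum of the Betti numbers of $M$. Thus $\chi(\Oo_X)$ is controlled.

\section{The estimate on forms}\label{sform}

In this section we prove Theorem \ref{thm}, and $F$ is as in its statement. We fix Euclidean norms on $\R^b$ and on the spaces of forms of each degree. The symbols $\ll$ and $\asymp$ denote inequalities up to positive constants which are independent of the varying vectors and indices.

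\subsection{Polar pairs}

\begin{defn}
A \emph{polar pair} $(v,e)$ consists of a non-zero real vector and a non-zero real linear form such that $\partial_vF=eG$ for some form $G$. We call $G$ the \emph{cofactor}. It has degree $n-2\geq1$. The pair is \emph{degenerate} if $e(v)=0$.
\end{defn}

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item Every polar pair satisfies $|v|\asymp|e||G|$.
\item Let $(s,\eta)$ be a degenerate polar pair with cofactor $G$. Then $G(s)\neq0$, and
\begin{equation}\label{tan}
(n-1)\,\partial_uF(s)=G(s)\,\eta(u)\quad\mbox{for all }u\in\R^b.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Euler's formula gives
\[(\partial_u\partial_vF)(v)=(n-1)\,\partial_uF(v)\]
for all $u$ and $v$. So $\partial_vF=0$ implies $dF(v)=0$, and then $v=0$. Hence $|v|\asymp|\partial_vF|$. Also $|eG|\asymp|e||G|$ by compactness of the unit spheres. This proves (i).

For (ii), substitute $\partial_sF=\eta G$ in Euler's formula and use $\eta(s)=0$. This gives \eqref{tan}. Since $dF(s)\neq0$, it follows that $G(s)\neq0$.
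\end{proof}

By (i), if polar pairs converge to a pair with non-zero entries, then the limit is a polar pair and the cofactors converge to its cofactor.

\begin{lem}\label{apart}
A non-degenerate polar pair and a degenerate one cannot have the same linear form. They cannot have the same cofactor either.
\end{lem}
\begin{proof}
Let $(v,e)$ be non-degenerate and $(s,\eta)$ degenerate. If $e=\eta$, then $\partial_vF$ vanishes at $s$. By \eqref{tan} we get $e(v)=0$, a contradiction.

Now suppose that both pairs have cofactor $G$. Putting $u=v$ in \eqref{tan} gives
\begin{equation}\label{sym}
\eta(v)=(n-1)\,e(s).
\end{equation}
Note that \eqref{sym} holds for any two polar pairs with a common cofactor, as long as $(s,\eta)$ is degenerate. Let $a=e(s)$.

Assume that $a\neq0$. Put $t=-e(v)/(na)$, $v'=v+ts$ and $e'=e+t\eta$. Then
\[\partial_{v'}F=e'G,\qquad e'(v')=e(v)+tna=0,\qquad e'(s)=a,\qquad\eta(v')=(n-1)a.\]
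So $(v',e')$ is a degenerate polar pair with cofactor $G$. Apply \eqref{sym} with $(v',e')$ as the degenerate pair and $(s,\eta)$ as the other one. We get $a=(n-1)^2a$, which is impossible as $n\geq3$.

Assume that $a=0$. Then $\eta(v)=0\neq e(v)$, so $e$ and $\eta$ are not proportional. Computing $\partial_s\partial_vF$ in two ways gives $e\,\partial_sG=\eta\,\partial_vG$. Hence $\eta$ divides $\partial_sG$. Evaluating at $s$, we find $(n-2)G(s)=0$. This contradicts Lemma \ref{basic}.
\end{proof}

\subsection{Pairs near a degenerate pair}

For a non-zero linear form $\eta$, consider the linear space
\[S_\eta=\{s\in\ker\eta\mid\eta\mbox{ divides }\partial_sF\}.\]

\begin{pro}\label{near}
Let $(v_m,e_m)$ be polar pairs converging to a degenerate polar pair $(w,\eta)$. Write
\[e_m=\lambda_m\eta+\ell_m,\qquad v_m=s_m+u_m,\]
with $\ell_m\perp\eta$, $s_m\in S_\eta$ and $u_m\perp S_\eta$. Then $|\ell_m|+|u_m|\ll|e_m(v_m)|$ for large $m$.
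\end{pro}
\begin{proof}
Let $\delta_m=|\ell_m|+|u_m|$. If the statement fails, then along a subsequence we have $\delta_m>0$ and
\[e_m(v_m)/\delta_m\to0,\qquad(u_m,\ell_m)/\delta_m\to(u,\ell)\neq(0,0).\]
Here $u\perp S_\eta$ and $\ell\perp\eta$. Since $e_m(v_m)=\lambda_m\eta(u_m)+\ell_m(v_m)$ and $\lambda_m\to1$, we obtain
\begin{equation}\label{lin}
\eta(u)+\ell(w)=0.
\end{equation}

Let $G_m$ and $G$ be the cofactors of $(v_m,e_m)$ and $(w,\eta)$, and let $V=\ker\eta$. On $V$ the identity $\partial_{v_m}F=e_mG_m$ reads $\partial_{u_m}F=\ell_mG_m$. Dividing by $\delta_m$ and passing to the limit, we get
\begin{equation}\label{res}
\partial_uF=\ell G\quad\mbox{on }V.
\end{equation}
Evaluate \eqref{res} at $w\in V$. By \eqref{tan} the result is $\eta(u)=(n-1)\ell(w)$. Comparing with \eqref{lin}, we find $\eta(u)=\ell(w)=0$. In particular $u\in V$.

The polynomial $F|_V$ is invariant under translations along $w$, because $\partial_wF$ vanishes on $V$. The same is then true of its derivative $(\partial_uF)|_V$. It is also true of $\ell|_V$. If $\ell|_V\neq0$, then by \eqref{res} the form $G|_V$ is invariant too, and so $G(w)=G(0)=0$. This contradicts Lemma \ref{basic}. Hence $\ell|_V=0$, and $\ell\perp\eta$ gives $\ell=0$.

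Now \eqref{res} says that $u\in S_\eta$, so $u=0$. This contradicts $(u,\ell)\neq(0,0)$.
\end{proof}

\begin{cor}\label{alg}
The linear form of a degenerate polar pair is proportional to one with algebraic coefficients.
\end{cor}
\begin{proof}
Let $\Sigma$ be the set of these linear forms up to scalars. Suppose that it is infinite. By compactness there is a convergent sequence of degenerate pairs, with entries of norm one, whose linear forms are pairwise non-proportional. Proposition \ref{near} gives $\ell_m=0$ for large $m$, which is absurd. So $\Sigma$ is finite.

By the Tarski--Seidenberg theorem $\Sigma$ is a semi-algebraic set defined over $\Q$. The points of a finite such set are algebraic.
\end{proof}

\subsection{The main proof}

We use Roth's theorem \cite{Ro} in the following form. For a real algebraic number $\alpha$ and $\epsilon>0$, there is $c>0$ such that $|p-\alpha q|\geq c|q|^{-1-\epsilon}$ for all integers $p$ and $q\neq0$ with $p\neq\alpha q$. For rational $\alpha$ this is trivial.

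\begin{proof}[Proof of Theorem \ref{thm}]
The content of $e$ divides $e(v)$, so it is enough to consider primitive $e$. A given $e$ occurs with only finitely many $v$. Indeed, two non-proportional vectors $v$ would have a non-zero linear combination in $\ker e$, and Lemma \ref{apart} excludes this.

So if the theorem fails, there are pairs $(v_m,e_m)$ as in the statement, with $e_m$ primitive and $|e_m|\to\infty$. By Gauss's lemma the cofactors $G_m$ are non-zero integral forms.

After passing to a subsequence, the pairs $(v_m/|v_m|,e_m/|e_m|)$ converge. The limit is a degenerate polar pair, since $e_m(v_m)$ is bounded. By Corollary \ref{alg}, after renumbering the coordinates, its linear form is proportional to some $\eta=(1,\eta_2,\dots,\eta_b)$ with coefficients in a number field $L\subset\R$. Let $g=[L:\Q]$.

Decompose $e_m=\lambda_m\eta+\ell_m$ and $v_m=s_m+u_m$ orthogonally as before. Proposition \ref{near}, applied to the normalized pairs, gives
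\begin{equation}\label{approx}
|\ell_m|\ll|v_m|^{-1},\qquad|u_m|\ll|e_m|^{-1},\qquad|\lambda_m|\asymp|e_m|.
\end{equation}

First we show that the cofactors are small. For large $m$ the form $e_m$ is not proportional to $\eta$, and its first coefficient satisfies $|e_{m,1}|\asymp|e_m|$. Hence for some $j$ we have $0<|e_{m,j}-\eta_je_{m,1}|\ll|\ell_m|$. Roth's theorem with $\epsilon=1/g$, together with \eqref{approx}, gives $|v_m|\ll|e_m|^{1+1/g}$. By Lemma \ref{basic}(i),
\begin{equation}\label{small}
|G_m|\ll|e_m|^{1/g}.
\end{equation}

Next we show that they are close to the linear space
\[\mathcal G=\{\partial_sF/\eta\mid s\in S_\eta\}.\]
Let $G'_m=\partial_{s_m}F/\eta\in\mathcal G$. The identity $\partial_{v_m}F=e_mG_m$ can be written as
\[\eta\cdot(\lambda_mG_m-G'_m)=\partial_{u_m}F-\ell_mG_m.\]
By \eqref{approx} and Lemma \ref{basic}(i), the right side has norm $\ll|e_m|^{-1}$. So the distance from $G_m$ to $\mathcal G$ is $\ll|e_m|^{-2}$.

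The space $\mathcal G$ is defined over $L$. It is therefore cut out by finitely many linear equations $\mu$ whose coefficients are integers of $L$. For each of them, $\mu(G_m)$ is an algebraic integer of absolute value $\ll|e_m|^{-2}$. Its images under the other $g-1$ embeddings of $L$ have absolute value $\ll|G_m|$. By \eqref{small} its norm is a rational integer of absolute value $\ll|e_m|^{-1}$, so it vanishes for large $m$.

Thus $G_m\in\mathcal G$ for large $m$. Since $G_m\neq0$, it is the cofactor of a degenerate polar pair $(s,\eta)$. It is also the cofactor of the non-degenerate pair $(v_m,e_m)$. This contradicts Lemma \ref{apart}.
\end{proof}

We will also need a real version of Jordan's theorem on the automorphisms of a nonsingular form.

\begin{lem}\label{aut}
The group of all $\gamma\in GL_b(\R)$ with $F\circ\gamma=F$ is bounded.
\end{lem}
\begin{proof}
By homogeneity $|dF(x)|\asymp|x|^{n-1}$. Since $dF(\gamma x)=dF(x)\circ\gamma^{-1}$, the operator norms satisfy $|\gamma|^{n-1}\ll|\gamma^{-1}|$. Likewise $|\gamma^{-1}|^{n-1}\ll|\gamma|$. Hence $|\gamma|^{(n-1)^2}\ll|\gamma|$, and $(n-1)^2>1$.
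\end{proof}

\section{The boundedness of projective structures}\label{sbd}

We first go down the contraction sequence.

\begin{pro}\label{down}
If $M$ is nonsingular, then the subspaces $U_i$ and the classes $E_i$ and $R$ are controlled.
\end{pro}
\begin{proof}
We have $U_0=H^2(M,\Q)$. Assume that $U_i$ is controlled. By Lemma \ref{step}, Theorem \ref{thm} applies to the form $F|_{\Lambda_i}$ and the pair $(rE_i,e_i)$, with $N=2nr$. So $E_i$ and $e_i$ are controlled, and so is $U_{i+1}=\ker e_i$. As $k<b_2(M)$, the proposition follows by induction and \eqref{R}.
\end{proof}

The next step is to find the canonical class of $W$. The first case below is Koll\'ar's argument from \cite{Ko1}.

\begin{pro}\label{can}
Assume that $U_k$ and $R$ are controlled. Then $K_W$ and $K_X$ are controlled in each of the following cases:
\begin{enumerate}[(i)]
\item $b_2(W)=1$;
\item $M$ is nonsingular and $W$ is a Mori fibre space.
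\end{enumerate}
\end{pro}
\begin{proof}
In case (i), write $K_W=\lambda h$, where $h$ generates $\Lambda_k$. By \eqref{RR},
\[\chi(\Oo_X)=\int_M\exp(-(\lambda h+R)/2)\,\hat A.\]
The right side is a controlled polynomial in $\lambda$, and it has degree $n$ because $h^n\neq0$. The left side is controlled. Hence $\lambda$ is controlled.

In case (ii), let $W\to B$ be the fibration. If $B$ is a point, then $b_2(W)=1$ by Proposition \ref{H2}. Otherwise an ample class on $B$ gives a class $x\neq0$ with $x^{\dim B+1}=0$, so nonsingularity forces $\dim B=n-1$. The general fibre is then a smooth rational curve. Intersection with it is a linear form $\phi$ on $U_k$, which is integral on $\Lambda_k$ and satisfies $\phi(K_W)=-2$.

By Proposition \ref{H2} we have $\ker\phi=H^2(B,\Q)$, so $\phi$ divides the non-zero form $F|_{U_k}$. This leaves finitely many possibilities for $\phi$ up to scalars. As $rK_W\in\Lambda_k$, the content of $\phi$ divides $2r$. Thus $\phi$ is controlled. Choose a controlled $\kappa\in U_k$ with $\phi(\kappa)=-2$, so that $K_W-\kappa\in\ker\phi$.

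Consider the controlled polynomial
\[P(y)=\int_M\exp(-(\kappa+R+y)/2)\,\hat A,\qquad y\in(\ker\phi)\otimes\R.\]
We have $y^n=0$, and $y^{n-1}\cdot R=0$ by Lemma \ref{step}(iii). So $P$ has degree at most $n-1$, and its part of degree $n-1$ is a non-zero multiple of $y^{n-1}\cdot\kappa$.

The class $y^{n-1}$ pairs to zero with $\ker\phi$ and with every $E_i$. If $y\neq0$, then $y^{n-1}\neq0$, and therefore $y^{n-1}\cdot\kappa\neq0$. It follows that $|P(y)|\to\infty$ as $|y|\to\infty$. But $P(K_W-\kappa)=\chi(\Oo_X)$ is controlled. So $K_X$ lies in a bounded subset of the lattice $\Lambda$.
\end{proof}

Koll\'ar's effective base point free theorem \cite[Theorem 1.1]{Ko2} provides an integer $m=m(n)$ with the following property. If $D$ is a nef Cartier divisor on a projective klt $n$-fold and $D-K$ is nef and big, then $|mD|$ is base point free.

\begin{lem}\label{va}
If $A$ is an ample Cartier divisor on $X_i$, then $(n+2)mr(K_{X_i}+(2n+1)A)$ is very ample.
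\end{lem}
\begin{proof}
By the cone theorem $K_{X_i}+2nA$ is nef. So $D=r(K_{X_i}+(2n+1)A)$ is an ample Cartier divisor, and $D-K_{X_i}$ is ample. Hence $|mD|$ is base point free. By Kawamata--Viehweg vanishing, the positive multiples of $mD$ have no higher cohomology. Thus $(n+1)mD$ is $0$-regular with respect to $mD$, and $(n+2)mD$ is very ample by \cite[Example 1.8.22]{La}.
\end{proof}

\begin{pro}\label{mark}
Assume that $M$ is nonsingular. Let $A$ be a very ample divisor on $W$ with $A^n\leq d$. Then the classes $A$ and $K_W$ are controlled.
\end{pro}
\begin{proof}
The divisor $A$ embeds $W$ in $\Pp^{d+n-1}$ with degree at most $d$. Such subvarieties are parametrized by finitely many Chow varieties, and so they have finitely many embedded topological types \cite{Ha}. Hence there are finitely many isomorphism classes of triples consisting of $H^2(W,\R)$, its intersection form, and the class of $A$.

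The space $U_k$ is controlled by Proposition \ref{down}. Fix $U_k$ and the isomorphism class of the triple. Then any two possible classes $A\in U_k$ differ by a real automorphism of $F|_{U_k}$. By Lemma \ref{step}(iv) and Lemma \ref{aut}, they lie in a bounded subset of $\Lambda$. So $A$ is controlled.

A general curve section of $(W,A)$ is smooth of degree at most $d$, so its genus is bounded. By adjunction $K_W\cdot A^{n-1}$ is bounded above. Let $H$ be the very ample divisor obtained from $A$ by Lemma \ref{va}. The inequality
\[H^n\cdot(A^n)^{n-1}\leq(H\cdot A^{n-1})^n\]
of \cite[Theorem 1.6.1]{La} bounds $H^n$ in terms of $M$ and $d$. By the first part of the proof $H$ is controlled. Finally $K_W$ is a fixed linear combination of $A$ and $H$.
\end{proof}

Now we go back up. This step needs no hypothesis on $M$.

\begin{pro}\label{up}
Assume that the classes of $K_W$, of all the $E_i$, and of some ample Cartier divisor on $W$ are controlled. Then $X$ has a very ample divisor whose class is controlled. In particular the varieties $X$ form a bounded family.
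\end{pro}
\begin{proof}
All the classes $K_{X_i}$ are controlled. By Lemma \ref{va} and descending induction, it is enough to prove the following: if $X_{i+1}$ has a very ample divisor $H$ with controlled class, then $X_i$ has an ample Cartier divisor with controlled class. Write $f=f_i$ and $E=E_i$.

For $s\gg0$ both $sf^*H-rE$ and $sf^*H-rE-K_{X_i}$ are ample. So $|m(sf^*H-rE)|$ is base point free. We have no bound on $s$. However, this shows that for the ideal sheaf
\[\Ii=f_*\Oo(-mrE)\subset\Oo_{X_{i+1}},\]
the map $f^*\Ii\to\Oo(-mrE)$ is surjective.

By relative Kawamata--Viehweg vanishing, $R^jf_*\Oo(-mrE)=0$ for $j>0$. So the subscheme $Z\subset X_{i+1}$ defined by $\Ii$ has Hilbert polynomial
\[\chi(\Oo_Z(tH))=\chi(X_{i+1},\Oo(tH))-\chi(X_i,\Oo(tf^*H-mrE)).\]
This polynomial is controlled, by \eqref{RR}.

Embed $X_{i+1}$ in projective space by $|H|$. Gotzmann's theorem \cite[Theorem 1.8.35]{La} bounds the regularity of the ideal sheaf of a subscheme of projective space in terms of its Hilbert polynomial. Hence $\Ii(tH)$ is globally generated for some controlled integer $t$. It follows that $tf^*H-mrE$ is globally generated.

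The divisor $(t+1)f^*H-mrE$ is a positive combination of this nef divisor and the ample divisor $sf^*H-rE$, with $s\gg0$. So it is ample, and its class is controlled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Part (i) is Proposition \ref{down}. If $K_W\equiv0$, then $K_X=R$ in $H^2(M,\Q)$. If $W$ is a Mori fibre space, then Proposition \ref{can} applies. Since the torsion subgroup of $H^2(M,\Z)$ is finite, this proves (ii). Part (iii) follows from Propositions \ref{down}, \ref{mark} and \ref{up}.
\end{proof}

\section{Examples and applications}\label{sapp}

The first example shows that the manifold in Theorem \ref{mthm} cannot be replaced by its Betti numbers.

\begin{eg}
Let $X$ be the blow-up of $\Pp^n$ along a smooth rational curve of degree $\delta$. Its Betti numbers do not depend on $\delta$. With $\nu=(n+1)\delta-2$ we have
\[(xH-yE)^n=x^n-n\delta xy^{n-1}+\nu y^n.\]
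At a non-zero singular point of this form, $y\neq0$, $(x/y)^{n-1}=\delta$ and
\[0<\frac xy=\frac{\nu}{(n-1)\delta}<1+\frac2{n-1}.\]
This forces $\delta<8$. So $X$ is a nonsingular manifold for every $\delta\geq8$. On the other hand,
\[c_1^n(X)=(n+1)^n-2(n-2)^n-2(n+1)(n-2)^{n-1}\delta\]
is unbounded.
\end{eg}

The second example shows that parts (i) and (ii) need a hypothesis on $M$.

\begin{eg}
Let $S$ be the blow-up of $\Pp^2$ at nine very general points. It has infinitely many $(-1)$-curves. So $S\times\Pp^{n-2}$ has divisorial contractions whose exceptional divisors lie in infinitely many classes.

For $n\geq4$, Schreieder and Tasin \cite{ST1} construct diffeomorphic projective bundles over products of a Dolgachev surface and a curve, with $c_1^n$ unbounded. These are Mori fibre spaces. In both examples there is a non-zero class of square zero in $H^2$.
\end{eg}

The third example shows that the varieties in part (ii) need not form a bounded family.

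\begin{eg}
For $j\geq1$, the Serre construction gives a vector bundle on $\Pp^2$ with
\[0\to\Oo(j)\to\mathcal E_j\to\Ii_Z(-j)\to0,\]
where $Z$ consists of $j^2+1$ points. It has $c_1=0$ and $c_2=1$, so the threefolds $\Pp(\mathcal E_j)$ are all diffeomorphic. Their cubic form is $3x^2y-y^3$, which is nonsingular. But $h^0(-K)=h^0(S^2\mathcal E_j(3))\geq h^0(\Oo(2j+3))$ is unbounded.
\end{eg}

We turn to Theorem \ref{app}. From now on $M$ is not assumed to be nonsingular.

\begin{lem}\label{hodge}
\begin{enumerate}[(i)]
\item If the class of a divisor $D$ on $X$ lies in $U_i$, then it equals the class of the push-forward of $D$ to $X_i$.
\item If $A$ is ample on $X_i$, then the bilinear form $x\cdot y\cdot A^{n-2}$ is non-degenerate on $U_i$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the difference of the two classes lies both in $U_i$ and in the span of $E_0,\dots,E_{i-1}$. It is zero by Lemma \ref{step}(i).

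For (ii), note that $U_i$ is the annihilator of some curves on $X$. So it is a sub-Hodge structure of $H^2(X,\Q)$, and so is the radical of the bilinear form. The class $A$ is represented on $X$ by a semi-positive form which is positive on a dense open set. Hence $\sigma\cdot\bar\sigma\cdot A^{n-2}>0$ for every non-zero holomorphic $2$-form $\sigma$, and the radical has type $(1,1)$.

By the Lefschetz theorem and (i), the radical is spanned by classes of divisors $D'$ on $X_i$. These satisfy $D'\cdot A^{n-1}=D'^2\cdot A^{n-2}=0$. By the Hodge index theorem \cite[Theorem 9.6.3]{Kl} they are numerically trivial, so their classes vanish.
\end{proof}

When the centre has codimension at least three, no arithmetic is needed. The next proposition extends the main theorem of \cite{BCT} from points to all such centres. The idea of detecting a contraction by the failure of the hard Lefschetz theorem goes back to Wi\'sniewski \cite{Wi}.

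\begin{pro}\label{three}
Assume that $U_i$ is controlled and $\dim f_i(E_i)\leq n-3$. Then $U_{i+1}$ and $E_i$ are controlled.
\end{pro}
\begin{proof}
For $x\in U_{i+1}$, the class $x^{n-2}$ restricts to zero on $f_i(E_i)$. So $E_i\cdot y\cdot x^{n-2}=0$ for all $y\in U_i$. Thus the Hessian determinant of $F|_{U_i}$ vanishes on the hyperplane $U_{i+1}$. By Lemma \ref{hodge} this determinant is a non-zero polynomial, so $U_{i+1}$ is controlled. By Lemma \ref{step}(ii), so are $e_i$ and $e_i(E_i)$.

Suppose that $E$ and $E'$ are two possibilities for $E_i$, with the same $U_i$, $e_i$ and $e_i(E_i)$. Then $E-E'\in U_{i+1}$, and $(E-E')\cdot x^{n-1}=0$ for all $x\in U_{i+1}$. Differentiating at an ample class $A$ of $X_{i+1}$, we get $(E-E')\cdot y\cdot A^{n-2}=0$ for all $y\in U_{i+1}$. By Lemma \ref{hodge}, $E=E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app}]
(i) By Proposition \ref{three} and induction, it is enough to show that $\dim f_i(E_i)\leq n-3$ for all $i$. Suppose that $i$ is the first index with $\dim f_i(E_i)=n-2$. Then $X\to X_i$ is an isomorphism outside a subset of $X_i$ of dimension at most $n-3$.

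Let $T\subset X_i$ be the preimage of a general complete intersection surface in $X_{i+1}$. It avoids that subset, so it is smooth and we may regard it as a surface in $X$. It contains a curve $C$ contracted by $f_i$. This curve has negative self-intersection on $T$, and $K_T\cdot C=K_{X_i}\cdot C<0$. So $C$ is a $(-1)$-curve and $K_X\cdot C=-1$. This is impossible, because $c_1(X)\equiv w_2(M)=0$ modulo $2$.

(ii) By the proof of (i) or by Proposition \ref{down}, the space $U_k$ and the classes $E_i$ are controlled. By Proposition \ref{can}, so is $K_W$. One of the two generators of $\Lambda_k$ is a positive multiple of an ample class on $W$. It is integral and of type $(1,1)$, so by Lemma \ref{hodge}(i) it is the class of an ample Weil divisor $D$ on $W$. Apply Proposition \ref{up} to $rD$.

(iii) We follow Kotschick's argument for minimal fourfolds, see \cite{Kot} and \cite[Remark 9]{ST1}. Compute $\chi(W,\Oo(tK_W))$ both by Riemann--Roch on $W$ and by \eqref{RR}. The two polynomials in $t$ agree. Putting $t=1/2$, we get
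\[\int_W\hat A(W)=\int_M\exp(-R/2)\,\hat A,\]
which is controlled by Proposition \ref{down}. Riemann--Roch on $W$ also gives
\[K_W^4-2K_W^2\cdot p_1(W)=384\left(\chi(\Oo_X)-\int_W\hat A(W)\right).\]
The Miyaoka--Yau inequality $10\,c_2(W)\cdot K_W^2\geq4K_W^4$ holds on smooth minimal fourfolds of general type \cite{Zh}. Since $p_1=c_1^2-2c_2$, it shows that the left side above is at least $\frac35K_W^4$. So the volume of $W$ is bounded in terms of $M$. By \cite{MST} the varieties $W$ form a bounded family, and Theorem \ref{mthm}(iii) finishes the proof.
\end{proof}

\end{document}
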